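\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\bs}{\boldsymbol}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bl}{{\bs\lambda}}
\newcommand{\bm}{{\bs\mu}}
\newcommand{\bsi}{{\bs\sigma}}
\newcommand{\bw}{{\bs w}}
\newcommand{\be}{{\bs e}}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\sF}{\mathsf F}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}

\title{Semi-degenerate Fuchsian systems and $W_N$-conformal blocks:\\ a short proof}
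\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gavrylenko, Iorgov and Lisovyy which expresses the fundamental solution and the tau function of a semi-degenerate Fuchsian system of rank $N$ as Fourier series of $W_N$-conformal blocks with $c=N-1$. The matrix elements of the vertex operator are minors of a Cauchy matrix. We establish this by interpolation from integer parameters, where the operator is a Wronskian of free fermions. The monodromy then comes from one Barnes integral. The proof includes the convergence of all the series.
\end{abstract}

\section{Introduction}

The Painlev\'e VI tau function is a Fourier series of Virasoro conformal blocks with $c=1$. This was discovered in \cite{GIL12} and explained in \cite{ILT}, where blocks with degenerate insertions were shown to solve the inverse monodromy problem in rank two. Gavrylenko, Iorgov and Lisovyy \cite{GIL} extended the result to Fuchsian systems of rank $N$ which are \emph{semi-degenerate}: the singular points $0,\infty$ are generic, and the others, $z_1,\dots,z_r$, have spectral type $(N-1,1)$. Their formula for the tau function is
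\begin{equation}\label{intro}
\tau(\bs z)=\sum_{\bw_1,\dots,\bw_{r-1}\in\mathfrak R}e^{\sum_k(\bs\beta_k,\bw_k)}
\la\bsi_r|V_{a_r}(z_r)\mathcal P_{\bsi_{r-1}+\bw_{r-1}}\cdots\mathcal P_{\bsi_1+\bw_1}V_{a_1}(z_1)|\bsi_0\ra .
\end{equation}
Here $\mathfrak R$ is the root lattice of $\mathfrak{sl}_N$, the $V_a$ are semi-degenerate vertex operators of the $W_N$-algebra with $c=N-1$, and $\mathcal P_\bsi$ projects onto the module of weight $\bsi$. Inserting degenerate fields gives the fundamental solution.

The proof in \cite{GIL} reduces general matrix elements to a minimal set, computes null vectors and fusion rules, identifies four-point blocks by rigidity, and diagonalizes an operator-valued monodromy. Convergence is not addressed. A second route writes $\tau$ as a Fredholm determinant and expands it in Nekrasov functions \cite{GL,CGL,FST}. To arrive at conformal blocks it needs the AGT-W relation, which \cite{FST} deduces from \cite{GIL}. Nagoya \cite{Nag} proves a $q$-analogue by contiguity relations, assuming convergence. The rank two construction was recently extended to other central charges in \cite{BGS}, conditionally on analytic properties of the blocks.

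The purpose of this paper is to prove the full result of \cite{GIL} (Theorems 5.1, 5.2 and Proposition 5.3 there), with the same normalizations and parameters, by a shorter argument. It has three steps.
\begin{enumerate}
\item Each generating current has at most a simple pole at a semi-degenerate field. This determines the field, by induction on the level.
\item We write down a fermionic operator whose matrix elements are Cauchy minors. The simple pole condition for it is a rational identity in the weights. On a Zariski dense set of weights the operator is a Wronskian of fermions, and there the identity is immediate.
\item With one more fermion inserted, the matrix elements are values and residues of a meromorphic function. Its zeros and poles give the normalization, and its Barnes integral gives the monodromy.
\end{enumerate}
We use no statement of \cite{GIL}. The outside inputs are the boson-fermion correspondence, the irreducibility of generic Fock modules, and the local theory of Fuchsian systems and their deformations. The argument also gives convergence, and shows that the inverse monodromy problem is solvable exactly where \eqref{intro} does not vanish.

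Several ideas are borrowed. The closest work is that of Gavrylenko and Marshakov \cite{GM}, which builds on \cite{SMJ}. They define fermionic vertex operators through three-point Fuchsian systems, prove that these are primary, and write Nekrasov factors as Cauchy determinants. Our way of moving a fermion past a vertex operator goes back to them. Commutation relations similar to those of step 1 appear in the $q$-deformed setting in \cite{Neg}. Interpolation from special parameters is a familiar device in proofs of the AGT relation \cite{AFLT,Car}. The Fourier transform and the passage to the tau function are from \cite{GIL12,ILT}. For other approaches to convergence see \cite{GL,LF}. Our contribution is the reduction to Wronskians in step 2, and the use of one space of meromorphic functions for all of step 3.

Section~\ref{s2} sets up the Riemann-Hilbert problem and solves its three-point case. Section~\ref{s3} constructs the vertex operators. Section~\ref{s4} treats convergence and monodromy of their products. The main result, Theorem~\ref{main}, is stated and proved in Section~\ref{s5}.

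\section{Fuchsian systems of semi-degenerate type}\label{s2}

\subsection{Monodromy data}

Vectors $\bm\in\Cb^N$ are written in bold and have components $\mu_l$. We put $|\bm|=\sum_l\mu_l$, and $e^{\bm}$, $y^{\bm}$ denote diagonal matrices. Let $\be_l$ be the standard basis, $\bs 1=\sum_l\be_l$, $\bs h_l=\be_l-\bs1/N$ and $\mathfrak R=\{\bw\in\Zb^N:|\bw|=0\}$.

Fix $r\ge1$, numbers $a_1,\dots,a_r$, and vectors $\bsi_0,\dots,\bsi_r$, $\bs\beta_1,\dots,\bs\beta_{r-1}$ with zero sum of components. Set
\[
\bl_k=\bsi_k+\tfrac1N(a_1+\dots+a_k)\bs1,\qquad H_k=e^{\bs\beta_k},\qquad\bs\beta_0=\bs\beta_r=0 .
\]
\begin{ass}\label{gen}
For $k=1,\dots,r$ we have $a_k\notin\Zb$, and the $2N$ components of $\bl_{k-1}$ and $\bl_k$ are distinct modulo $\Zb$.
\end{ass}
These are the non-resonance and genericity conditions under which the formulas of \cite{GIL} are defined. Let $C_k$ be the matrix
\begin{equation}\label{C}
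C_{lj}=e^{i\pi(\lambda_l-\lambda'_j)}\prod_{s\ne l}\frac{\sin\pi(\lambda_s-\lambda'_j)}{\sin\pi(\lambda_s-\lambda_l)}
\end{equation}
for $(\bl,\bl')=(\bl_{k-1},\bl_k)$. Up to invertible diagonal factors it is the Cauchy matrix with entries $(e^{2\pi i\lambda_l}-e^{2\pi i\lambda_j'})^{-1}$, so it is invertible. Define
\begin{equation}\label{M}
S_r=\mathbb I,\qquad S_{k-1}=H_{k-1}C_kS_k,\qquad M_{[k]}=S_k^{-1}e^{2\pi i\bsi_k}S_k .
\end{equation}

We take $z_0=0<|z_1|<\dots<|z_r|$ with chosen arguments, and call the set of such $\bs z$ the \emph{radial domain}. Let $\mathcal A_k$ be the annulus $|z_k|<|y|<|z_{k+1}|$, where $z_{r+1}=\infty$. Fix a base path from $\infty$ to $0$ which crosses each circle $|y|=|z_k|$ once, with $0<\arg y-\arg z_k<2\pi$. The loop $\xi_{[k]}$ follows this path into $\mathcal A_k$, turns once counterclockwise, and returns.

\begin{defn}\label{RH}
A solution of the Riemann-Hilbert problem is an invertible holomorphic matrix $\Phi(y)$ on the universal cover of $\Cb\setminus\{z_0,\dots,z_r\}$ such that
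\begin{itemize}
\item continuation along $\xi_{[k]}$ takes $\Phi$ to $M_{[k]}\Phi$;
\item near $z_k$ we have $\Phi=B(y-z_k)^{\bs\theta_k}\Phi_k(y)$, where $B$ is constant, $\Phi_k$ is holomorphic and invertible, $\bs\theta_0=\bsi_0$, and $\bs\theta_k=a_k\bs h_1$ for $k\ge1$;
\item $\Phi=y^{\bsi_r}(\mathbb I+O(1/y))$ at infinity.
\end{itemize}
\end{defn}
Equivalently, $\Phi$ is the normalized fundamental solution of a semi-degenerate Fuchsian system $\Phi'=\Phi A$, $A=\sum_{k=0}^rA_k/(y-z_k)$, with this monodromy. If a solution exists at some $\bs z$, the Schlesinger equations extend it holomorphically to nearby $\bs z$. The tau function is defined up to a constant factor by \cite{JMU}
\begin{equation}\label{JMU}
\partial_{z_k}\log\tau=\tfrac12\res_{y=z_k}\Tr A(y)^2,\qquad k=1,\dots,r .
\end{equation}

\begin{rem}
The matrices \eqref{M} are exactly those of \cite[Theorem 5.1]{GIL}, where $n=r+2$ and $\bs\theta_{n-1}=-\bsi_r$. In that theorem $S_k$ is replaced by $R_kW_{k+1}R_{k+1}\cdots W_rR_r$, with $R_k=Y_k^{-1}H_kX_{k+1}$ and $R_r=Y_r^{-1}e^{-i\pi\bsi_r}$. The matrices $X_k,Y_k$ are diagonal and, up to scalar factors,
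\begin{align*}
(W_k)_{lj}&=e^{i\pi(N-1)(\lambda_l-\lambda_j')}\prod_{s\ne j}\frac{\sin\pi(\lambda'_s-\lambda_l)}{\sin\pi(\lambda'_s-\lambda'_j)},\\
(X_k^{-1})_{ll}&=e^{i\pi(N-1)\lambda_l}\prod_s\sin\pi(\lambda'_s-\lambda_l)\prod_{s\ne l}\sin\pi(\lambda_s-\lambda_l),\\
(Y_k^{-1})_{jj}&=e^{i\pi(N-1)\lambda'_j}\prod_s\sin\pi(\lambda'_j-\lambda_s)\prod_{s\ne j}\sin\pi(\lambda'_s-\lambda'_j).
\end{align*}
Cancelling sines gives $C_k=(-1)^{N-1}e^{i\pi\bl_{k-1}}X_kW_kY_k^{-1}e^{-i\pi\bl_k}$. So the two products differ by a diagonal factor on the left, which does not affect $M_{[k]}$.
\end{rem}

\subsection{Three singular points}\label{three}

Fix $(\bl,\bl')=(\bl_{k-1},\bl_k)$ and write $a=|\bl'|-|\bl|=a_k$. We call the sets $\lambda_l+\Zb$ and $\lambda'_l+\Zb$ \emph{strings}, and their points \emph{sites}. Put $\Lambda=\bigcup_l(\lambda_l+\Zb)$ and $\Lambda'=\bigcup_l(\lambda'_l+\Zb)$. We also split $\Lambda\cup\Lambda'$ in a second way, into
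\[
\sP=\{\lambda_l+t,\ \lambda'_l-1-t\},\qquad \sQ=\{\lambda_l-1-t,\ \lambda'_l+t\},\qquad 1\le l\le N,\quad t\in\Zb_{\ge0}.
\]
The function
\begin{equation}\label{g}
g(s)=g_{\bl',\bl}(s)=\prod_{l}\frac{\Gamma(1+s-\lambda'_l)}{\Gamma(1+s-\lambda_l)}
\qquad\text{satisfies}\qquad
\frac{g(s-1)}{g(s)}=\prod_l\frac{s-\lambda_l}{s-\lambda_l'} .
\end{equation}
It has simple zeros on $\Lambda\cap\sQ$ and simple poles on $\Lambda'\cap\sP$. Let $\rho(x)$ be its first nonzero Laurent coefficient at $x$. By Stirling's formula and the reflection formula, $g$ grows at most polynomially away from its poles, and
\begin{equation}\label{rho}
|\rho(x)|^{\pm1}\le(2+|x|)^{\mathrm{const}},\qquad x\in\Lambda\cup\Lambda' .
\end{equation}

Let $\mathcal M$ be the linear span of the functions $g(s)/(s-q)$, $q\in\sQ$. Their poles are simple and lie in $\Lambda'$. For any $f$ with such poles, define
\[
f[x]=\begin{cases}u_l\,f(x),&x\in\lambda_l+\Zb,\\ u'_l\,\res_xf,&x\in\lambda'_l+\Zb,\end{cases}
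\qquad
u_l=\prod_{k\ne l}\frac{\pi}{\sin\pi(\lambda_k-\lambda_l)},\qquad
u'_l=\prod_{k}\frac{\pi}{\sin\pi(\lambda_k-\lambda'_l)} .
\]
For $f\in\mathcal M$ or $f=g$, form two column vectors with components
\[
f^-_l(y)=\sum_{x\in\lambda_l+\Zb}f[x]\,y^x\quad(0<|y|<1),\qquad
f^+_l(y)=\sum_{x\in\lambda'_l+\Zb}f[x]\,y^x\quad(|y|>1).
\]
Let $\Xi^\pm(y)$ be the matrices with columns $g_m^\pm$, where $g_m(s)=g(s)/(s-\lambda'_m)$. Parts (a) and (b) of the next lemma are classical facts about ${}_NF_{N-1}$, see \cite{Nor}.

\begin{lem}\label{hyp}
\begin{itemize}
\item[(a)] $\Xi^+$ is a fundamental solution of a Fuchsian system with singular points $0,1,\infty$. Near $1$ it equals $B(y-1)^{a\be_1}$ times a holomorphic invertible matrix, with $B$ constant.
\item[(b)] The continuation of $\Xi^-$ across the arc $|y|=1$, $0<\arg y<2\pi$, is $C\,\Xi^+$.
\item[(c)] For each $f\in\mathcal M$ there is one vector Laurent polynomial $\eta(y)$ such that $f^-=\Xi^-\eta$ and $f^+=\Xi^+\eta$.
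\end{itemize}
\end{lem}
\begin{proof}
(a) The maps $f\mapsto f^\pm$ turn multiplication by $s$ into $y\partial_y$, and the shift $f(s)\mapsto f(s-1)$ into multiplication by $y$. By partial fractions in \eqref{g}, $g(s-1)=g(s)+\sum_jb_jg_j(s)$ with $\sum_jb_j=a$. Since $(s-\lambda'_m)g_m=g$, we get
\[
y\partial_yg^\pm_m=\lambda'_mg^\pm_m+\frac1{y-1}\sum_jb_jg^\pm_j .
\]
The residue of this system at $1$ has rank one and trace $a\notin\Zb$, which gives the local form. The solution is fundamental because $y^{-\bl'}\Xi^+$ tends to an invertible diagonal matrix at infinity.

(b) For $f=g_m$ consider
\[
\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{\pi f(s)}{\sin\pi(s-\lambda_l)}\,(e^{-i\pi}y)^s\,ds ,
\]
where the contour has the poles in $\lambda_l+\Zb$ on its right and those in $\Lambda'$ on its left. The integral converges for $0<\arg y<2\pi$. For $|y|<1$ we move the contour to the right and obtain $-e^{-i\pi\lambda_l}f^-_l/u_l$. For $|y|>1$ we move it to the left and obtain
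\[
\sum_j\frac{\pi e^{-i\pi\lambda'_j}}{\sin\pi(\lambda'_j-\lambda_l)}\,\frac{f_j^+}{u'_j}.
\]
Equating the two gives \eqref{C}.

(c) The functions $g(s)/(s-q)$ with $q=\lambda_l-1-t$ or $q=\lambda'_l+t$, $0\le t<d$, span a space of dimension $2Nd$. By \eqref{g} it contains the $2Nd$ functions $g_m(s-t)$, $-d\le t<d$. These are linearly independent, since their transforms are $y^tg_m^+$ and $\Xi^+$ is invertible. Hence they form a basis, and for them the claim is clear.
\end{proof}

\section{$W_N$-algebras and their vertex operators}\label{s3}

\subsection{Definition and uniqueness}

Take $N$ free bosons $\phi_l$, with currents $J_l=i\partial\phi_l$ satisfying $J_l(y)J_k(y')\sim\delta_{lk}(y-y')^{-2}$. The fields
\[
W^{(j)}(y)=\sum_{l_1<\dots<l_j}\no{J_{l_1}(y)\cdots J_{l_j}(y)}=\sum_{t\in\Zb}W^{(j)}_ty^{-t-j},\qquad j=1,\dots,N,
\]
generate the algebra $W(\mathfrak{gl}_N)$. It is the tensor product of $W_N$ at $c=N-1$ and the Heisenberg algebra of $\varphi=\frac1N\sum_l\phi_l$. Its stress tensor is
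\[
T=\tfrac12\sum_l\no{J_l^2}=\tfrac12\no{(W^{(1)})^2}-W^{(2)}=\sum_tL_ty^{-t-2}.
\]
Let $\sF_\bm$ be the Fock module whose highest vector $|\bm\ra$ has $J_l$-charges $\mu_l$. It is the product of a $W_N$-module of weight $\bm-|\bm|\bs1/N$ and a Fock module of $\varphi$.

We use the following consequence of the Kac determinant formula, see \cite{BS,FKRW}. \emph{If the components of $\bm$ are distinct modulo $\Zb$, then $\sF_\bm$ is an irreducible Verma module. In particular, the modes $W^{(j)}_t$ with $t<0$ generate it from $|\bm\ra$, and those with $t>0$ generate its graded dual from $\la\bm|$.} All modules between which our operators act are of this kind. By an operator we mean an array of matrix elements.

The semi-degenerate vertex operator $V_a(z)$ is the field attached to the highest vector of the irreducible $W_N$-module of weight $a\bs h_1$. Thus $U(z)=V_a(z)\otimes\no{e^{ia\varphi(z)}}$ is attached to the weight $a\be_1$. In $\sF_{a\be_1}$, only $J_1(y)$ is singular on the highest vector, and $W^{(j)}$ has degree one in $J_1$. So $W^{(j)}(y)|a\be_1\ra$ has at most a simple pole at $y=0$, and the same holds in the irreducible subquotient. By the commutator formula for vertex operators, $(y-z)[W^{(j)}(y),U(z)]=0$. Since $U$ is also a Virasoro primary, we have the Ward identities
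\begin{equation}\label{ward}
[W^{(j)}_{t+1}-zW^{(j)}_t,U(z)]=0,\qquad
[L_t,U(z)]=z^t\Bigl(z\partial_z+(t+1)\frac{a^2}2\Bigr)U(z).
\end{equation}

\begin{lem}\label{uniq}
A solution $U(z):\sF_\bm\to\sF_{\bm'}$ of \eqref{ward} is determined by $\la\bm'|U(1)|\bm\ra$.
\end{lem}
\begin{proof}
The identity for $L_0$ gives $U(z)=z^{L_0}Uz^{-L_0-a^2/2}$ with $U=U(1)$. The first identity says that $[W^{(j)}_t,U]=[W^{(j)}_0,U]$ for all $t$. Omitting $j$, we have for $t>0$
\[
\la b'|W_tU|b\ra=\la b'|UW_t+[W_0,U]|b\ra,\qquad
\la b'|UW_{-t}|b\ra=\la b'|W_{-t}U-[W_0,U]|b\ra .
\]
As $W_0$ preserves the level, the right sides involve only matrix elements of smaller total level. Induction on the total level finishes the proof.
\end{proof}

We may therefore take \eqref{ward}, with $a=|\bm'|-|\bm|$, as the definition of the vertex operator. Its case $j=1$ reads $[W^{(1)}_t,U(z)]=az^tU(z)$, so the factor $\no{e^{ia\varphi}}$ does split off. As in \cite{GIL}, we normalize $V_a$ by
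\begin{equation}\label{N}
\la\bm'|U(1)|\bm\ra=\cN(\bm',\bm)=\frac{\prod_{l,j}G(1+\mu_l-\mu'_j)}{\prod_{l<j}G(1+\mu_l-\mu_j)\,G(1+\mu'_j-\mu'_l)},
\end{equation}
where $G$ is the Barnes function.

The degenerate fields $\psi_l$ and $\bar\psi_l$ are the cases $a=1$ and $a=-1$, acting from weight $\bsi$ to $\bsi+\bs h_l$ and back. They are normalized by
\[
\la\bsi+\bs h_l|\psi_l(1)|\bsi\ra=\la\bsi|\bar\psi_l(1)|\bsi+\bs h_l\ra^{-1}=\nu_l(\bsi)=\prod_{k>l}\frac{\pi}{\sin\pi(\sigma_k-\sigma_l)} .
\]
In \cite{GIL} this constant appears as a ratio $\check\cN(\bsi+\bs h_l,\bs h_1,\bsi)$ of Barnes functions. That ratio reduces to $\prod_{k>l}\Gamma(1+\sigma_l-\sigma_k)\Gamma(\sigma_k-\sigma_l)=\nu_l(\bsi)$.

\subsection{Free fermions}

The exponentials $\no{e^{\pm i\phi_l}}$ satisfy \eqref{ward} with $a=\pm1$. By Lemma~\ref{uniq} they are therefore the degenerate fields, up to the $\varphi$-factor and normalization. Put $\mathcal F_\bl=\bigoplus_{\bw\in\Zb^N}\sF_{\bl+\bw}$, and call $|\bw|$ the \emph{charge}. For $\bm=\bl+\bw$, define operators from $\sF_\bm$ to $\sF_{\bm+\be_l}$ and back by
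\begin{equation}\label{chi}
\begin{aligned}
\chi_l&=(-1)^{Nw_l}\psi_l\otimes\no{e^{i\varphi}}=\kappa_l(\bm)\,\no{e^{i\phi_l}},\qquad\qquad\kappa_l(\bm)=(-1)^{Nw_l}\nu_l(\bm),\\
\chi^*_l&=(-1)^{Nw_l}\bar\psi_l\otimes\no{e^{-i\varphi}}=\kappa_l(\bm)^{-1}\no{e^{-i\phi_l}} .
\end{aligned}
\end{equation}
For $k>l$ we have $\kappa_l(\bm+\be_k)=-\kappa_l(\bm)$ and $\kappa_k(\bm+\be_l)=\kappa_k(\bm)$. So the $\kappa_l$ are Klein factors, and by the boson-fermion correspondence \cite{Kac} we obtain free fermions:
\[
\chi_l(y)=\sum_{x\in\lambda_l+\Zb}\chi_xy^x,\qquad\chi^*_l(y)=\sum_{x\in\lambda_l+\Zb}\chi^*_xy^{-x-1},\qquad\{\chi_x,\chi^*_{x'}\}=\delta_{xx'} .
\]
The mode $\chi_x$ fills the site $x$, and $\chi_x^*$ empties it. In the state $|\bm\ra$ the occupied sites are $\mu_l-1,\mu_l-2,\dots$, and filling the site $\mu_l$ gives $\kappa_l(\bm)|\bm+\be_l\ra$.

\emph{Basis vectors} will be monomials in the modes applied to $|\bl\ra$, and likewise for covectors. The \emph{energy} $E$ of a basis vector is the sum of $|t+\frac12|$ over the sites $\lambda_l+t$ where it differs from $|\bl\ra$. There are $O(\sqrt E)$ such sites, the $L_0$-eigenvalue is $E+O(\sqrt E+1)$, and there are $e^{O(\sqrt E)}$ basis vectors of energy $E$.

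Finally, $J_l=\no{\chi_l\chi_l^*}$. Hence, with fermionic normal ordering,
\begin{equation}\label{inv}
W^{(j)}=\frac1{j!}\,\no{\Bigl(\sum_l\chi_l\chi_l^*\Bigr)^j}.
\end{equation}
So $W^{(j)}$ and $T$ are invariant under the action of $GL_N$ on the fermionic vertex algebra. Operator products in this algebra do not depend on $\bl$.

\subsection{Construction of the vertex operator}

We return to the notation of Subsection~\ref{three}. For an operator $U:\mathcal F_\bl\to\mathcal F_{\bl'}$ put
\[
U[x]=U\chi_x\quad(x\in\Lambda),\qquad U[x]=\chi_xU\quad(x\in\Lambda').
\]
Label a pair of basis vectors $\la b'|$, $|b\ra$ by the finite sets $P\subset\sP$, $Q\subset\sQ$ of sites where they differ from $\la\bl'|$, $|\bl\ra$. The two charges agree if and only if $|P|=|Q|$.

\begin{lem}\label{wick}
For any matrix $K=(K_{pq})$, the equations
\begin{equation}\label{lin}
U[p]=\sum_{q\in\sQ}K_{pq}\,U[q],\qquad p\in\sP,
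\end{equation}
have a unique charge-preserving solution with $\la\bl'|U|\bl\ra=1$. Its matrix element with label $(P,Q)$ is $\pm\det(K_{pq})_{p\in P,q\in Q}$, with a sign independent of $K$. This element is determined by the equations with $p\in P$ alone.
\end{lem}
\begin{proof}
Evaluated on the label $(P\setminus p,Q)$, equation \eqref{lin} expresses the element $(P,Q)$ through the elements $(P\setminus p,Q\setminus q)$, $q\in Q$. This gives uniqueness and the last claim. For existence, let the fermion modes act on operators by left or right multiplication, with the usual sign for odd operators. This makes the space of operators a completed Fock space. Its vacuum $|\bl'\ra\la\bl|$ is killed by all $\chi_p$ and $\chi_q^*$. Applying $\exp\sum K_{pq}\chi_p^*\chi_q$ to the vacuum gives a solution, whose coefficients are the minors.
\end{proof}

Let $u(x)$ be the constant $u_l$ or $u_l'$ belonging to the string of $x$. From now on, $U$ is $\cN(\bl',\bl)$ times the solution of \eqref{lin} for the Cauchy matrix
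\begin{equation}\label{K}
K_{pq}=\frac{u(p)\rho(p)}{u(q)\rho(q)}\,\frac1{p-q}.
\end{equation}
The function $f_q(s)=g(s)/\bigl(u(q)\rho(q)(s-q)\bigr)$ has $f_q[p]=K_{pq}$ on $\sP$ and $f_q[q']=\delta_{qq'}$ on $\sQ$. Therefore, for any basis vectors, the finite sum $f=\sum_q\la b'|U[q]|b\ra f_q\in\mathcal M$ satisfies
\begin{equation}\label{mellin}
\la b'|U[x]|b\ra=f[x]\qquad\text{for all }x\in\Lambda\cup\Lambda' .
\end{equation}

\begin{prop}\label{vo}
Every block $\sF_\bm\to\sF_{\bm'}$ of $U(z)=z^{L_0}Uz^{-L_0-a^2/2}$ between equal charges is the semi-degenerate vertex operator with normalization \eqref{N}.
\end{prop}
\begin{proof}
\emph{Ward identities.} It suffices to show that
\begin{equation}\label{ward1}
[W^{(j)}_{t+1}-W^{(j)}_t,U]=0,\qquad[L_{t+1}-L_t,U]=\tfrac12a^2U .
\end{equation}
Fix one matrix element of one of these identities. Let $\bl'$ vary, with the sites of $\Lambda'$ moving along with it. The claim is then a linear relation among finitely many minors of $K$, with coefficients polynomial in $\bl'$.

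All these minors belong to the same block of $U$. If we multiply $u\rho$ by a constant on each string, they are all multiplied by the same number. So we may drop $u$, and rescale $\rho$ to equal $1$ at the points $\lambda_l$ and $\lambda'_l$. By \eqref{g}, the ratio $\rho(x-1)/\rho(x)$ is the first nonzero Laurent coefficient at $x$ of $\prod_l(s-\lambda_l)/(s-\lambda'_l)$. Our relation thus becomes an identity between rational functions of $\bl'$. It is enough to check it on the Zariski dense set
\[
\bl'=\bl+\bs m,\qquad m_1,\dots,m_N\ \text{large even integers}.
\]

At such a point $\Lambda'=\Lambda$, $\mathcal F_{\bl'}=\mathcal F_\bl$, $a=|\bs m|$, and
\[
g(s)=\frac1{\Pi(s)},\qquad\Pi(s)=\prod_{x\in I}(s-x),\qquad I=\{\lambda_l+t:0\le t<m_l\}=\Lambda\setminus\sQ .
\]
Because the $m_l$ are large, the finitely many sites in play form $2N$ disjoint clusters around the points $\lambda_l,\lambda'_l$, and those from $\sP$ lie in $I$. Our rational functions are regular here, and can be evaluated from $g=1/\Pi$. After rescaling by a constant on each cluster, the entries in play are
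\[
K_{pq}=\frac{\Pi(q)}{\Pi'(p)(p-q)}=-\ell_p(q),
\]
where $\ell_p$, $p\in I$, are the Lagrange interpolation polynomials for the nodes $I$.

Now put $\zeta(z)=\sum_l\chi_l(z)=\sum_{x\in\Lambda}\chi_xz^x$ and consider the Wronskian
\[
\Omega(z)=\zeta(z)\,\partial\zeta(z)\cdots\partial^{a-1}\zeta(z).
\]
It lies in the $GL_N$-orbit of $\chi_1\partial\chi_1\cdots\partial^{a-1}\chi_1$, which is a multiple of $\no{e^{ia\phi_1}}$. By \eqref{inv}, $\Omega$ therefore satisfies \eqref{ward}. At $z=1$ its factors anticommute and form a basis of the space of sums $\sum_xF(x)\chi_x$, with $F$ a polynomial of degree less than $a$. Passing to the Lagrange basis, we find
\[
\Omega(1)=\mathrm{const}\cdot\prod_{p\in I}\Bigl(\chi_p+\sum_{q\in\sQ}\ell_p(q)\chi_q\Bigr),\qquad\mathrm{const}\ne0 .
\]
Hence $\la\bl'|\Omega(1)|\bl\ra\ne0$, and multiplication by any one factor kills $\Omega(1)$. Also, $\Omega(1)$ commutes with all $\chi_x$, since $a$ is even. So $\Omega(1)$ satisfies \eqref{lin} for $p\in I$, with $K_{pq}=-\ell_p(q)$. By Lemma~\ref{wick}, its matrix elements in play are a fixed nonzero multiple of our signed minors. The required relation is thus a matrix element of \eqref{ward1} for $\Omega(1)$, and holds.

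\emph{Normalization.} Take $\bm=\bl+\bw$ and $\bm'=\bl'+\bw'$ with $|\bw'|=|\bw|+1$. Let $f$ be the function \eqref{mellin} for $\la\bm'|$ and $|\bm\ra$. It vanishes at the sites occupied in $|\bm\ra$, and has poles only at the sites occupied in $\la\bm'|$. These are exactly the zeros and poles of $\tilde g=g_{\bm',\bm}$. Moreover $f/g$ and $\tilde g/g$ are rational, with $f/g=O(1/s)$ and $\tilde g/g\sim1/s$. So $f=\gamma\tilde g$ for a constant $\gamma$. At $x=\mu_l$ and $x=\mu'_j-1$, equation \eqref{mellin} gives
\begin{equation}\label{rec}
\kappa_l(\bm)\la\bm'|U|\bm+\be_l\ra=\gamma\,\tilde g[\mu_l],\qquad
\kappa_j(\bm'-\be_j)\la\bm'-\be_j|U|\bm\ra=\gamma\,\tilde g[\mu_j'-1].
\end{equation}
On the other hand, $G(1+x)=\Gamma(x)G(x)$ and the reflection formula give
\begin{align*}
\nu_l(\bm)\frac{\cN(\bm',\bm+\be_l)}{\cN(\bm',\bm)}&=\tilde g(\mu_l)\prod_{k\ne l}\frac\pi{\sin\pi(\mu_k-\mu_l)}=(-1)^{Nw_l+|\bw|}\,\tilde g[\mu_l],\\
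\nu_j(\bm'-\be_j)\frac{\cN(\bm'-\be_j,\bm)}{\cN(\bm',\bm)}&=\res_{\mu'_j-1}\tilde g\;\prod_k\frac\pi{\sin\pi(\mu'_j-\mu_k)}=(-1)^{N(w'_j-1)+|\bw|}\,\tilde g[\mu'_j-1].
\end{align*}
Thus $\cN$ also satisfies \eqref{rec}, with $(-1)^{|\bw|}\cN(\bm',\bm)$ in place of $\gamma$. It follows that the ratio of $\la\,\cdot\,|U|\,\cdot\,\ra$ to $\cN$ is unchanged when its two arguments are shifted by $(\be_j,\be_l)$. These shifts generate all pairs of weights of equal charge, and the ratio is $1$ at $(\bl',\bl)$.
\end{proof}

\section{Conformal blocks and their monodromy}\label{s4}

Let $U_k(z):\mathcal F_{\bl_{k-1}}\to\mathcal F_{\bl_k}$ be the operator just constructed. Let $D_k$ act on $\sF_{\bl_k+\bw}$ as multiplication by $e^{(\bs\beta_k,\bw)}$. The Fourier summation is contained in the product
\[
|\hat\Theta\ra=D_rU_r(z_r)\cdots D_1U_1(z_1)|\bl_0\ra,\qquad\hat\tau=\la\bl_r|\hat\Theta\ra .
\]

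\begin{lem}\label{conv}
The components of $|\hat\Theta\ra$ converge absolutely and locally uniformly in the radial domain. The same is true when fields $\chi_l,\chi_l^*$ are inserted in radial order.
\end{lem}
\begin{proof}
Consider a matrix element of $U$ between basis vectors of total energy $E$. It is a constant times a minor of size $d=O(\sqrt E)$. By \eqref{rho}, and since $|p-q|$ is bounded below, the entries are at most $(2+E)^{\mathrm{const}}$. Bounding the minor by $d!$ times the $d$-th power of its largest entry gives $e^{o(E)}$. The matrix elements of $D_k$, $\chi_l(1)$, $\chi_l^*(1)$ and the number of basis vectors obey the same bound. Each intermediate state of energy $E$ also carries a factor $\epsilon^{L_0}$, where $\epsilon$ is a ratio of consecutive insertion points and $|\epsilon|<1$. This factor has modulus $|\epsilon|^Ee^{o(E)}$, so the sums converge.
\end{proof}

Write $\chi(y)$ for the column with entries $\chi_l(y)$. Put $\hat{\bs\theta}_0=\bl_0$ and $\hat{\bs\theta}_k=a_k\be_1$ for $k\ge1$.

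\begin{prop}\label{mon}
For every basis covector $\la b|$ of charge one, $\Psi_b(y)=\la b|\chi(y)|\hat\Theta\ra$ continues analytically to the universal cover of $\Cb\setminus\{z_0,\dots,z_r\}$. Its monodromy along $\xi_{[k]}$ is $S_k^{-1}e^{2\pi i\bl_k}S_k$. Near $z_k$ it equals $B_k(y-z_k)^{\hat{\bs\theta}_k}$ times a holomorphic vector, where $B_k$ is constant, invertible and independent of $b$.
\end{prop}
\begin{proof}
Let $\Psi^{(k)}(y)$ be the same correlator with $\chi(y)$ placed immediately to the right of $D_k$. For $k=0$ it is placed next to $|\bl_0\ra$. This series converges in $\mathcal A_k$, where $y^{-\bl_k}\Psi^{(k)}$ is single-valued. Also $\Psi^{(r)}=\Psi_b$, and $y^{-\bl_0}\Psi^{(0)}$ is holomorphic at $0$.

Equation \eqref{mellin} says that $\la b'|U\chi(y)|b''\ra=f^-(y)$ and $\la b'|\chi(y)U|b''\ra=f^+(y)$ for one and the same $f\in\mathcal M$. By Lemma~\ref{hyp}(c) and scaling,
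\[
\Xi^-(y/z_k)^{-1}\,\la b'|U_k(z_k)\chi(y)|b''\ra\qquad\text{and}\qquad\Xi^+(y/z_k)^{-1}\,\la b'|\chi(y)U_k(z_k)|b''\ra
\]
are the same Laurent polynomial. We sum over $b',b''$ against the remaining factors of the correlator, and use $D_{k-1}\chi=H_{k-1}\chi D_{k-1}$. By Lemma~\ref{conv}, the resulting series of Laurent polynomials converges locally uniformly in both $\mathcal A_{k-1}$ and $\mathcal A_k$. By the maximum principle it converges to a holomorphic function $\eta_k$ on the whole annulus $|z_{k-1}|<|y|<|z_{k+1}|$. Thus
\[
\Psi^{(k-1)}=H_{k-1}\,\Xi^-(y/z_k)\,\eta_k(y),\qquad\Psi^{(k)}=\Xi^+(y/z_k)\,\eta_k(y).
\]
Lemma~\ref{hyp}(a) now gives the analytic continuation and the local form at $z_k$. By Lemma~\ref{hyp}(b), $\Psi^{(k-1)}=H_{k-1}C_k\Psi^{(k)}$ along the base path. Hence $\Psi^{(k)}=S_k\Psi_b$, which gives the monodromy and the local form at $0$.
\end{proof}

\section{Fundamental solution and tau function}\label{s5}

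Define
\[
|\Theta\ra=\sum_{\bw_1,\dots,\bw_r\in\mathfrak R}e^{\sum_k(\bs\beta_k,\bw_k)}\,
\mathcal P_{\bsi_r+\bw_r}V_{a_r}(z_r)\cdots\mathcal P_{\bsi_1+\bw_1}V_{a_1}(z_1)|\bsi_0\ra ,
\]
so that $\tau=\la\bsi_r|\Theta\ra$ is the series \eqref{intro}. The component of $|\Theta\ra$ with $\bw_r=\bs h_m-\bs h_j$ is the vector $|\Theta^{\mathrm D}_{jm}\ra$ of \cite{GIL}. It is the only one that contributes to \eqref{sol1} and \eqref{sol2} below.

\begin{theo}\label{main}
Let Assumption~\ref{gen} hold, and let $\bs z$ lie in the radial domain. The series $\tau$ converges and is not identically zero. The Riemann-Hilbert problem of Definition~\ref{RH} is solvable if and only if $\tau(\bs z)\ne0$. In that case, for $|y_0|>|y|>|z_r|$, its solution is given by the convergent series
\begin{align}
\Phi_{jm}(y)&=\frac{(-1)^{N(\delta_{jm}-1)}}{\nu_m(\bsi_r)}\,\frac{\la\bsi_r+\bs h_m|\psi_j(y)|\Theta\ra}{\la\bsi_r|\Theta\ra},\label{sol1}\\
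\bigl(\Phi(y)\Phi(y_0)^{-1}\bigr)_{jm}&=(-1)^{N(\delta_{jm}-1)}(y_0-y)^{\frac{N-1}N}\,\frac{\la\bsi_r|\bar\psi_m(y_0)\psi_j(y)|\Theta\ra}{\la\bsi_r|\Theta\ra}.\label{sol2}
\end{align}
Moreover, $\tau$ is the isomonodromic tau function \eqref{JMU}.
\end{theo}
The left side of \eqref{sol2} is the solution with the same monodromy which equals $\mathbb I$ at $y_0$. The formulas extend to other $y,y_0,\bs z$ by analytic continuation.

\begin{proof}
Write $\bl=\bl_r$. By Proposition~\ref{vo} and \eqref{chi}, each fermionic correlator is a $W_N$-correlator times a correlator of exponentials of $\varphi$. Explicitly,
\[
\hat\tau=\tau\prod_{1\le j<k\le r}(z_k-z_j)^{a_ja_k/N}.
\]
An insertion of $\chi_j(y)$ brings the further factor $\omega(y)=\prod_{k\ge1}(y-z_k)^{a_k/N}$, and $\chi_m^*(y_0)$ to its left brings $\omega(y_0)^{-1}(y_0-y)^{-1/N}$. So Lemma~\ref{conv} gives the convergence of all the series.

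Put $\hat\Phi=\omega\Phi$. The conditions on $\hat\Phi$ are the monodromy and the local exponents of Proposition~\ref{mon}, together with $\hat\Phi=y^\bl(\mathbb I+O(1/y))$. For the covectors $\la b|=\la\bl|\chi^*_{\lambda_m+t}$, $t\ge0$, the anticommutation relations give
\begin{equation}\label{asym}
y^{-\bl}\Psi_b(y)=\hat\tau\,y^t\be_m+O(1/y).
\end{equation}

\emph{Formula \eqref{sol1}.} Let $\Psi$ be the matrix whose columns are the $\Psi_b$ with $t=0$ and $m=1,\dots,N$. By Proposition~\ref{mon}, $\det\Psi/\omega^N$ is entire. By \eqref{asym} it tends to $\hat\tau^N$ at infinity, so it is constant. Hence, if $\hat\tau\ne0$, then $\hat\Phi=\Psi/\hat\tau$ is a solution. We have $\la\bl|\chi^*_{\lambda_m}=\nu_m(\bsi_r)^{-1}\la\bl+\be_m|$, and $\chi_j$ acts here on the sector $\bw=\be_m-\be_j$. With \eqref{chi}, this gives \eqref{sol1}.

\emph{Formula \eqref{sol2}.} Suppose now that a solution $\hat\Phi=y^\bl Z(y)$ exists, with no assumption on $\hat\tau$. Each $\hat\Phi^{-1}\Psi_b$ is single-valued. Near $z_k$ it is a sum of holomorphic vectors times powers of $y-z_k$, and each exponent is either zero or not an integer. So it is holomorphic there, and by \eqref{asym} it is a polynomial. Let $\mathcal K_{jm}=\la\bl|\chi^*_m(y_0)\chi_j(y)|\hat\Theta\ra$, and expand
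\[
y^{-\bl}\,\mathcal K\,y_0^{\bl}-\hat\tau\,\frac{Z(y)Z(y_0)^{-1}}{y_0-y}
\]
in powers of $1/y_0$. Every coefficient is $Z(y)$ times a polynomial matrix. Both terms equal $\hat\tau/(y_0-y)+O(1/y)$ coefficientwise, the first by \eqref{asym}. So every coefficient is $O(1/y)$, and hence zero. This proves
\begin{equation}\label{two}
(y_0-y)\,\mathcal K=\hat\tau\,\hat\Phi(y)\hat\Phi(y_0)^{-1}.
\end{equation}
It shows that the solution is unique when $\hat\tau\ne0$, and it gives \eqref{sol2} once the $\varphi$-factors are removed.

\emph{The tau function.} Take the trace of \eqref{two} and expand in $\delta=y-y_0$. With $\hat A=\hat\Phi^{-1}\hat\Phi'$, we have
\begin{align*}
(y_0-y)\sum_j\chi_j^*(y_0)\chi_j(y)=\sum_j\no{e^{i\phi_j(y)-i\phi_j(y_0)}}&=N+\delta W^{(1)}+\tfrac12\delta^2\bigl(\partial W^{(1)}+2T\bigr)+\cdots,\\
\Tr\hat\Phi(y)\hat\Phi(y_0)^{-1}&=N+\delta\Tr\hat A+\tfrac12\delta^2\Tr\bigl(\hat A'+\hat A^2\bigr)+\cdots .
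\end{align*}
Hence $\la\bl|T(y)|\hat\Theta\ra=\frac12\hat\tau\Tr\hat A(y)^2$. On the other hand, commuting the $L_t$ to the right by \eqref{ward} gives
\[
\la\bl|T(y)|\hat\Theta\ra=\frac{(\bl_0,\bl_0)}{2y^2}\,\hat\tau+\sum_{k=1}^r\Bigl(\frac{a_k^2}{2(y-z_k)^2}+\frac{z_k\partial_{z_k}}{y(y-z_k)}\Bigr)\hat\tau .
\]
Now take residues at $z_k$. Since $\Tr\hat A^2=\Tr A^2+N(\omega'/\omega)^2$, the $\varphi$-factor of $\hat\tau$ accounts for the second summand. We are left with
\begin{equation}\label{dtau}
\partial_{z_k}\tau=\tau\cdot\tfrac12\res_{y=z_k}\Tr A(y)^2
\end{equation}
at every $\bs z$ where $\Phi$ exists. This is \eqref{JMU}.

\emph{Non-vanishing.} Order $\Cb$ lexicographically by real and imaginary parts. On a basis vector of charge zero in $\mathcal F_{\bl_k}$, the operator $L_0$ equals a constant, plus the sum of the filled sites, minus the sum of the emptied ones. The sites are distinct. So the smallest value is attained exactly once, by occupying all sites below a threshold, and this state is a highest vector. The corresponding monomial in the ratios $z_k/z_{k+1}$ therefore occurs exactly once in $\hat\tau$. Its coefficient is a product of exponentials and factors \eqref{N}, which are nonzero by Assumption~\ref{gen}. Thus $\tau\not\equiv0$.

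Finally, if $\Phi$ exists at $\bs z$, then \eqref{dtau} holds near $\bs z$ with holomorphic coefficients. If $\tau(\bs z)$ were zero, $\tau$ would vanish near $\bs z$, and hence identically. So $\tau(\bs z)\ne0$.
\end{proof}

\section{Discussion}

The spectral type $(N-1,1)$ enters the proof in two ways. It makes the currents have simple poles at the vertex operator, and it makes the fermionic kernel a Cauchy matrix. The Wronskian connects the two. Neither property is available for a general puncture, and we prove nothing about that case.

Proposition~\ref{vo} makes no use of isomonodromy. In view of the Cauchy form of the Nekrasov factors found in \cite{GM}, it can be read as a fermionic version of the AGT-W relation for $c=N-1$. It would be interesting to see whether the same interpolation, with products of fermions at $q$-shifted points in place of Wronskians, simplifies the $q$-difference construction of \cite{Nag}.

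\end{document}
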